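\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Per}{\mathcal{P}_{\mathbf a}}
\newcommand{\vol}[1]{|#1|_{\mathbf a}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Dop}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title{The multi-bubble problem with density $|x|^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the multi-bubble problem in $\R^n$ with density $|x|^p$ for every $n\ge2$, every $p>0$ and every number $k\le n$ of prescribed volumes. Up to rotation, the only minimizer is a standard Euclidean $k$-bubble placed so that all of its cells meet at the origin. For $k=2$ this is the double bubble conjecture of Hirsch, Li, Petty and Xue. We also show that the perimeter deficit controls the square of the distance to the minimizers. As a consequence, a Riesz repulsion of strength $\gamma$ displaces the minimizers by at most $C\gamma$.
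\end{abstract}

\maketitle

\section{Introduction}

We study the problem
\begin{equation}\label{eq:problem}
\inf\big\{\Per(\Om)\colon \vol{\Om_i}=V_i,\ i=1,\dots,k\big\},\qquad V\in(0,\infty)^k,
\end{equation}
in $\R^n$, $n\ge2$, with density $\mathbf a(x)=|x|^p$, $p>0$. A \emph{cluster} $\Om=(\Om_1,\dots,\Om_k)$ consists of disjoint sets of locally finite perimeter in $\R^n\setminus\{0\}$, and $\Om_0$ is the complement of their union. Volume and perimeter are
\[
\vol{\Om_i}=\int_{\Om_i}|x|^p\,dx,\qquad
\Per(\Om)=\sum_{0\le i<j\le k}\int_{\partial^*\Om_i\cap\partial^*\Om_j}|x|^p\,d\Hn .
\]

For constant density, the double bubble conjecture was proved in \cite{FABHZ,HMRR,Rei}. Milman and Neeman solved the Gaussian multi-bubble problem \cite{MN1} and further Euclidean and spherical cases \cite{MN2}. Very recently Wang \cite{Wang} proved Sullivan's conjecture that standard bubbles minimize in $\R^n$ and $\mathbb S^n$ for all $k\le n+1$.

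For the density $|x|^p$ the single bubble is a ball whose boundary passes through the origin. This is due to Dahlberg, Dubbs, Newkirk and Tran \cite{DDNT} in the plane, and to Boyer, Brown, Chambers, Loving and Tammen \cite{BBCLT} in general; see \cite{FLZ} for recent progress on single bubbles with two different powers. Hirsch, Li, Petty and Xue \cite{HLPX} conjectured that the optimal double bubble is the Euclidean one with its singular sphere passing through the origin, and they verified that it is in equilibrium. As far as we know, the conjecture has remained open in every dimension $n\geq 2$.

The candidates are easiest to describe after the inversion $y=x/|x|^2$. Let $k\le n$, and let $z_0=0,z_1,\dots,z_k\in\R^n$ be the vertices of a regular simplex with unit edges. For $h\in\R^k$ put $h_0=0$ and
\begin{equation}\label{eq:model}
u_h(y)=\max_{0\le i\le k}(z_i\cdot y+h_i),\qquad E^h_i=\{y\colon z_i\cdot y+h_i=u_h(y)\}.
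\end{equation}
If $h_1,\dots,h_k<0$, then $0$ is interior to $E^h_0$, and the inversion of $E^h$ is a bounded cluster. It is a standard Euclidean $k$-bubble, and the origin lies on the boundary of all its $k+1$ cells. Exactly one such $h$ gives the volumes $V$ (Lemma~\ref{lem:bubble}). We denote the resulting cluster by $\Om^V$. Our main result proves the conjecture of \cite{HLPX} and extends it to $k\le n$ bubbles.

\begin{theorem}[Global minimizers]\label{thm:main}
Let $n\ge2$, $p>0$ and $1\le k\le n$. Every cluster $\Om$ with volumes $V$ satisfies $\Per(\Om)\ge\Per(\Om^V)$. Equality holds if and only if $\Om=Q\Om^V$ up to null sets for some $Q\in O(n)$.
\end{theorem}

The inequality has a quantitative form. Set $\mathcal A(\Om)=\min_{Q\in O(n)}\sum_{i=1}^k\vol{\Om_i\triangle Q\Om^V_i}$.

\begin{theorem}[Stability]\label{thm:stab}
Under the same assumptions there is $C=C(n,p,V)$ such that every cluster with volumes $V$ satisfies
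\[
\mathcal A(\Om)^2\le C\big(\Per(\Om)-\Per(\Om^V)\big).
\]
\end{theorem}

Alama, Bronsard, Topaloglu and Zuniga \cite{ABTZ} perturbed a density perimeter by a Riesz repulsion, for a single phase with Lebesgue volume constraint. Given $\alpha\in(0,n)$ and numbers $\Gamma_{ij}\ge0$, the analogous energy for clusters is $\Per+\gamma\mathcal V$, where
\[
\mathcal V(\Om)=\sum_{i,j=1}^k\Gamma_{ij}\int_{\Om_i}\int_{\Om_j}\frac{|x|^p|x'|^p}{|x-x'|^\alpha}\,dx\,dx' .
\]

\begin{corollary}[Riesz repulsion]\label{cor:riesz}
For all $k\ge1$ and $\gamma\ge0$, the energy $\Per+\gamma\mathcal V$ has a minimizer among clusters with volumes $V$. If $k\le n$, every minimizer satisfies $\mathcal A(\Om)\le C\gamma$, with $C$ independent of $\gamma$.
\end{corollary}

Our handling of the density follows \cite{ABTZ}. The idea there is that $|x|^p$ confines: the relative isoperimetric inequality on dyadic annuli makes distant mass too expensive, so that only the origin needs separate care. Here this gives compactness, the tail estimate in Theorem~\ref{thm:stab}, and Corollary~\ref{cor:riesz}, where the nonlocal deficit is absorbed by the isoperimetric one as in \cite{ABTZ}.

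To identify the minimizer we need a further observation. After inversion, the weights in \eqref{eq:problem} are the marginals of the inverted Euclidean weights in dimension $n+p$. For integer $p$, the inequality of Theorem~\ref{thm:main} therefore follows from the Euclidean theorem in $\R^{n+p}$, applied to the inversions of the cylinders $E_i\times\R^p$, where $E_i$ is the inversion of $\Om_i$. For other $p$ we have to work in fractional dimension.

We do so along the outline of Wang's proof \cite{Wang}. Concavity of an assignment value in the Gram matrix of the sites gives a first moment inequality, and this gives a comparison along the M\"obius orbit. The outline is his, but no result of \cite{Wang} is used. We prove the concavity for a singular weight on the ball by a Bochner identity, and we replace the orbit by an extension of Caffarelli--Silvestre type \cite{CS}. The identity is related to the stability argument of Milman and Xu \cite{MX} and to the Bochner method for mixed volumes \cite{SvH}. Deriving isoperimetry from a gradient bound goes back to Bakry and Ledoux \cite{BL}, and the use of the Hessian of the model profile to \cite{MN1}.

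\subsection*{Structure of the paper}
Section~\ref{sec:conf} contains the confinement estimate and the inversion. Section~\ref{sec:moment} proves the first moment inequality. Theorem~\ref{thm:main} is proved in Section~\ref{sec:global}, and Theorem~\ref{thm:stab} and Corollary~\ref{cor:riesz} in Section~\ref{sec:stab}.

\subsection*{Notation}
We write
\[
D=n+p>2,\qquad 2m=n+D-2,\qquad N=n+1 .
\]
Centered balls are denoted by $B_R$. Cells are indexed by $0,\dots,k$, and $\Sigma_{ij}$ is the interface between cells $i$ and $j$. Sums $\sum_{i<j}$ include the index $0$. Vectors $a,h\in\R^k$ are extended by $a_0=h_0=0$, and $a_{ij}=a_i-a_j$. For a measure $\mu$ and two partitions we put $\mu(E\triangle E')=\sum_i\mu(E_i\triangle E_i')$.

\section{Confinement and inversion}\label{sec:conf}

We begin with a quantitative form of the annulus argument of \cite[Section~2]{ABTZ}. For a single set $U$, $\Per(U;A)$ denotes its weighted perimeter in the open set $A$.

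\begin{lemma}\label{lem:conf}
For every $K>0$ there are $R_0$ and $C$ such that, if $\vol U\le K$ and $R\ge R_0$, then
\[
\vol{U\setminus B_R}^{(n-1)/n}\le CR^{-p/n}\,\Per(U;\R^n\setminus\overline B_R).
\]
\end{lemma}

\begin{proof}
Let $r=2^jR$ and $A_j=\{r<|x|<2r\}$, $j\ge0$. If $R_0$ is large, then $|U\cap A_j|\le Kr^{-p}\le|A_j|/2$. The relative isoperimetric inequality on $A_j$ has a scale invariant constant, so
\[
\vol{U\cap A_j}^{(n-1)/n}\le Cr^{p(n-1)/n}\,\Hn(\partial^*U\cap A_j)\le Cr^{-p/n}\,\Per(U;A_j).
\]
Sum over $j$ and use the subadditivity of $s\mapsto s^{(n-1)/n}$.
\end{proof}

\begin{lemma}\label{lem:compact}
A sequence of clusters with volumes $V$ and bounded perimeter has a subsequence that converges in $L^1(|x|^pdx)$ and a.e.\ to a cluster with volumes $V$. The perimeter is lower semicontinuous along it.
\end{lemma}

\begin{proof}
On each annulus the density is bounded below, so compactness and lower semicontinuity in $BV$ apply there. No volume is lost at the origin, because $\vol{B_r}\to0$ as $r\to0$. None is lost at infinity, by Lemma~\ref{lem:conf}.
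\end{proof}

Let $E_i$ be the image of $\Om_i$ under $y=x/|x|^2$, and let $\Sigma$ be the union of the interfaces of $E$. Then
\begin{equation}\label{eq:inv}
\vol{\Om_i}=\int_{E_i}|y|^{-2m-2}\,dy,\qquad \Per(\Om)=\int_\Sigma|y|^{-2m}\,d\Hn .
\end{equation}
For the partition $E^h$ all pairs of cells share an interface. Since $|z_i-z_j|=1$, we also have
\begin{equation}\label{eq:lap}
\Delta u_h=\Hn|_\Sigma,\qquad y\cdot\nabla u_h=u_h-h_i\quad\text{on }E_i^h .
\end{equation}

\begin{lemma}\label{lem:bubble}
The map sending $h\in(-\infty,0)^k$ to the volumes of the inversion of $E^h$ is a diffeomorphism onto $(0,\infty)^k$. The function $J(V)=\Per(\Om^V)$ is concave.
\end{lemma}

\begin{proof}
Let $\Phi_0(h)=\int u_h|y|^{-2m-2}dy$. The function $u_h$ vanishes near $0$ and is a translate of $u_0$, so $\Phi_0$ is smooth. Its gradient is the vector of volumes. Its Hessian is the positive definite form $\sum_{i<j}a_{ij}^2\int_{\Sigma_{ij}}|y|^{-2m-2}$.

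For each $i\ge1$ we have $\Phi_0(h)\ge\int(z_i\cdot y+h_i)_+|y|^{-2m-2}dy=c|h_i|^{1-D}$. Hence $\Phi_0(h)-h\cdot V$ tends to $+\infty$ at the boundary of the orthant and at infinity, and it has exactly one critical point. Finally, \eqref{eq:lap} and an integration by parts give $J(V)=2m\min_h(\Phi_0(h)-h\cdot V)$, which is concave.
\end{proof}

\section{A first moment inequality}\label{sec:moment}

In this section we work in the unit ball of $\R^N$, with the probability measure $\mu=f\,d\xi$, where
\[
f=c_0(1-|\xi|^2)^{p/2-1},\qquad g=\tfrac1p(1-|\xi|^2)f,\qquad\text{so that }\nabla g=-\xi f .
\]
Both functions are extended by zero. Since $N\ge3$, polar coordinates give, for every hyperplane $H$ and $0\le R<1$,
\begin{equation}\label{eq:marg}
\int_{H\setminus B_R}f\le C\int_0^{1-R^2}s^{p/2-1}\,ds .
\end{equation}
In particular, a slab of width $s$ has $\mu$-measure at most $Cs$.

The main step is an inequality of Poincar\'e type for the Hessian of a convex function.

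\begin{lemma}\label{lem:bochner}
Let $R<1$ and $u\in C^\infty(\overline B_R)$ with $U=\nabla^2u>0$ on $\overline B_R$. Let $S$ be a symmetric matrix, $\chi$ a continuous function and $S_\chi=S-\chi\,\mathrm{Id}$. There is $\psi\in C^\infty(\overline B_R)$ such that $X=S\xi+U^{-1}\nabla\psi$ satisfies
\[
\int_{B_R}f\,U(X,X)\le\int_{B_R}g\,\tr(S_\chi US_\chi).
\]
\end{lemma}

\begin{proof}
In this proof, indices refer to coordinates and are summed when repeated. For an antisymmetric matrix $\beta$ put $U(\beta,\beta)=u_{ij}\beta_{il}\beta_{jl}$. We repeatedly use that $u_{ijl}\beta_{il}=0$.

\smallskip
\noindent\emph{Step 1: a potential for $X$.}
Let $\psi$ solve the Neumann problem $\dive(fX)=0$ in $B_R$, $X\cdot\xi=0$ on $\partial B_R$. We claim that there is an antisymmetric matrix field $\beta\in C^\infty(\overline B_R)$ such that
\begin{equation}\label{eq:gauge}
fX_i=\partial_l(g\beta_{il}),\qquad \beta\xi=0\ \text{ on }\partial B_R,\qquad d(U\beta+\beta U)=0 ,
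\end{equation}
where antisymmetric matrices are identified with $2$-forms.

The ball has trivial first cohomology. By the Hodge decomposition \cite{Sch}, the first two conditions therefore have weak solutions in $L^2$. These form a closed affine space, on which we minimize $\int gU(\beta,\beta)$. Varying $g\beta$ by codifferentials of compactly supported $3$-forms gives the third condition.

For smoothness we use the following regularity theorem \cite{KP}. Let $\mathsf M$ be a smooth, symmetric, positive definite field of endomorphisms of $2$-forms on a smooth compact domain. If an $L^2$ form $\omega$ has vanishing normal trace, and both its codifferential and $d(\mathsf M\omega)$ are smooth up to the boundary, then so is $\omega$. We apply this with $\omega=g\beta$ and $\mathsf M\omega=g^{-1}(U\omega+\omega U)$.

\smallskip
\noindent\emph{Step 2: a pointwise inequality.}
We show that
\[
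\Theta:=u_{ij}\,\partial_r\beta_{il}\,\partial_l\beta_{jr}\ge0 .
\]
At a given point choose coordinates in which $U=\operatorname{diag}(\lambda_i)$. The terms with $l=r$ are nonnegative, and those with $l=i$ or $r=i$ vanish. Three distinct indices, say $1,2,3$, contribute $-2q(\tau)$, where
\[
\tau=(\partial_1\beta_{23},\partial_2\beta_{31},\partial_3\beta_{12}),\qquad
q(\tau)=\lambda_1\tau_2\tau_3+\lambda_2\tau_1\tau_3+\lambda_3\tau_1\tau_2 .
\]
The third derivatives of $u$ cancel in $d(U\beta+\beta U)$. So the last condition in \eqref{eq:gauge} gives
\[
(\lambda_2+\lambda_3)\tau_1+(\lambda_1+\lambda_3)\tau_2+(\lambda_1+\lambda_2)\tau_3=0 ,
\]
which says that $\tau$ is $q$-orthogonal to $(1,1,1)$. The matrix of $q$ has zero trace and positive determinant, so its signature is $(+,-,-)$. As $q(1,1,1)>0$, it follows that $q(\tau)\le0$.

\smallskip
\noindent\emph{Step 3: an integral identity.}
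Put
\[
A_i=\partial_l\beta_{il},\qquad Y_i=\beta_{il}\xi_l,\qquad K=u_{ij}\beta_{il}\,\xi_r\,\partial_l\beta_{jr},\qquad w=g^2/f .
\]
Then $X=(g/f)A-Y$ and $\nabla w=-\theta g\,\xi$ with $\theta=1+2/p>1$. Integrate over $B_R$ the three divergences
\[
\partial_l(g\,u_{ij}\beta_{il}Y_j),\qquad \partial_l(w\,u_{ij}\beta_{il}A_j),\qquad \partial_r(w\,u_{ij}\beta_{il}\partial_l\beta_{jr}).
\]
The first two have no boundary term, and the third has boundary term $R^{-1}\int_{\partial B_R}wK$. On $\partial B_R$ the derivative $\beta_{il}\partial_l$ is tangential and $Y=0$. Hence $\beta_{il}\partial_lY_j=0$ there, which gives $K=-U(\beta,\beta)$ on $\partial B_R$. The first divergence yields
\[
\int fU(Y,Y)=\int g\big(U(A,Y)+U(\beta,\beta)+K\big).
\]
In the difference of the other two, the second derivatives of $\beta$ cancel, and we get
\[
\theta\int g\big(K-U(A,Y)\big)=\int w\big(\Theta-U(A,A)\big)+\frac1R\int_{\partial B_R}wU(\beta,\beta).
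\]
Expanding $fU(X,X)=wU(A,A)-2gU(A,Y)+fU(Y,Y)$, we obtain
\[
\int fU(X,X)=\int gU(\beta,\beta)+\Big(1-\frac1\theta\Big)\int wU(A,A)+\frac1\theta\int w\Theta+\frac1{\theta R}\int_{\partial B_R}wU(\beta,\beta).
\]
By Step 2, $\int gU(\beta,\beta)\le\int fU(X,X)$.

\smallskip
\noindent\emph{Step 4: conclusion.}
We have $\int f\nabla\psi\cdot X=0$ and $u_{il}\beta_{il}=0$. Therefore
\begin{align*}
\int fU(X,X)&=\int u_{ij}(S\xi)_j\,\partial_l(g\beta_{il})=-\int g\,u_{ij}\beta_{il}(S_\chi)_{jl}\\
&\le\Big(\int gU(\beta,\beta)\Big)^{1/2}\Big(\int g\tr(S_\chi US_\chi)\Big)^{1/2}.
\end{align*}
Together with Step 3 this proves the lemma.
\end{proof}

We now pass to piecewise affine functions. Let $Z$ be a $k\times N$ matrix with rows $\zeta_1,\dots,\zeta_k$, called sites, and let $\zeta_0=0$. For $h\in\R^k$ put
\[
\ell_i(\xi)=\zeta_i\cdot\xi+h_i,\qquad u=\max_i\ell_i,\qquad C_i(Z,h)=\{\ell_i=u\}\cap B_1 .
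\]
When $Z$ has rank $k$, write
\[
\zeta_{ij}=\zeta_i-\zeta_j,\qquad d_{ij}=|\zeta_{ij}|,\qquad W_{ij}=d_{ij}^{-1}\int_{\Sigma_{ij}}g ,
\]
and define the symmetric $k\times k$ matrix $L$ by $a\cdot La=\sum_{i<j}W_{ij}a_{ij}^2$. If all cells have positive measure, their adjacency graph is connected and $L>0$.

For a partition $F$ of the ball, let $M(F)$ be the $k\times N$ matrix with rows $\int_{F_i}\xi\,d\mu$, $i\ge1$. Since $\xi f=-\nabla g$, the divergence theorem gives
\begin{equation}\label{eq:MLZ}
M(C(Z,h))=LZ .
\end{equation}

\begin{lemma}\label{lem:poly}
Suppose that $Z$ has rank $k$ and that all cells $C_i(Z,h)$ have positive measure. Then for every symmetric $S$,
\[
\min_{a\in\R^k}\sum_{i<j}\frac1{d_{ij}}\int_{\Sigma_{ij}}(\zeta_{ij}\cdot S\xi+a_{ij})^2f
\le\sum_{i<j}W_{ij}\Big(|S\zeta_{ij}|^2-\frac{(\zeta_{ij}\cdot S\zeta_{ij})^2}{d_{ij}^2}\Big).
\]
\end{lemma}

\begin{proof}
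Let $\nu_{ij}=-\zeta_{ij}/d_{ij}$ be the unit normal pointing from cell $i$ to cell $j$. Then $\nabla^2u=\sum_{i<j}d_{ij}\,\nu_{ij}\otimes\nu_{ij}\,\mathcal H^{N-1}|_{\Sigma_{ij}}$ in $B_1$.

Fix $R<1$ and a continuous $\chi$. Let $u_\eps$ be a mollification of $u$ plus $\eps|\xi|^2$, let $U_\eps$ be its Hessian, and take $\psi_\eps$, $X_\eps$ from Lemma~\ref{lem:bochner}. Put $\omega_\eps=U_\eps X_\eps=U_\eps S\xi+\nabla\psi_\eps$. For $\Psi\in C_c^\infty(B_R;\R^N)$,
\begin{equation}\label{eq:dual}
\int f\big(2\,\omega_\eps\cdot\Psi-U_\eps(\Psi,\Psi)\big)\le\int_{B_R}fU_\eps(X_\eps,X_\eps)\le\int g\tr(S_\chi U_\eps S_\chi).
\end{equation}
The right side converges to $K_\chi:=\sum_{i<j}d_{ij}\int_{\Sigma_{ij}}g\,|S_\chi\nu_{ij}|^2$. By the Cauchy--Schwarz inequality, $\omega_\eps$ is bounded in $L^1(B_R)$, and hence so is $\nabla\psi_\eps$. After subtracting constants, a subsequence of $\psi_\eps$ converges to some $\psi\in BV(B_R)$. The measure $\omega=\nabla^2u\,S\xi+\nabla\psi$ then satisfies
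\[
\int f\big(2\Psi\cdot d\omega-d\nabla^2u(\Psi,\Psi)\big)\le K_\chi .
\]
Taking $\Psi$ supported inside a cell and multiplying it by large constants shows that $\psi$ equals a constant $a_i$ on the convex set $C_i\cap B_R$. Thus
\[
\omega=-\sum_{i<j}(\zeta_{ij}\cdot S\xi+a_{ij})\,\nu_{ij}\,\mathcal H^{N-1}|_{\Sigma_{ij}} .
\]
The supremum over $\Psi$ gives
\[
\sum_{i<j}\frac1{d_{ij}}\int_{\Sigma_{ij}\cap B_R}(\zeta_{ij}\cdot S\xi+a_{ij})^2f\le K_\chi .
\]
Let $\chi$ approximate $\nu_{ij}\cdot S\nu_{ij}$ in $L^2(\Sigma_{ij})$ for all pairs, and then let $R\to1$. The minima over $a$ converge, because the limiting quadratic form in $a$ is positive definite.
\end{proof}

\begin{proposition}\label{prop:moment}
Let $Z^\circ$ have rank $k$, and suppose that all weights $W_{ij}$ of $C^\circ=C(Z^\circ,h^\circ)$ are positive. Let $L$ be the matrix associated with $C^\circ$, and put $T(F)=\tr\big(M(F)^TL^{-1}M(F)\big)$. If $F$ is a partition with $\mu(F_i)=\mu(C_i^\circ)$ for all $i$, then
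\[
T(C^\circ)-T(F)\ge c\min_{O\in O(N)}\mu(F\triangle OC^\circ)^2 .
\]
The constant $c>0$ is locally uniform in $(Z^\circ,h^\circ)$.
\end{proposition}

\begin{proof}
Let $v_i=\mu(C^\circ_i)$. For any $k\times N$ matrix $Z$ define the assignment value
\[
\varphi(Z)=\min_{h\in\R^k}\Big(\int\max_i(\zeta_i\cdot\xi+h_i)\,d\mu-h\cdot v\Big).
\]
It is continuous. By rotation invariance it depends only on the Gram matrix $G=ZZ^T$, which ranges over all positive semidefinite $k\times k$ matrices.

Where $Z$ has rank $k$, the integral is a $C^2$ function of $(Z,h)$. Its first derivatives are the moments and the measures of the cells. Its second derivative in the direction $(\dot Z,\dot h)$ is
\[
\sum_{i<j}d_{ij}^{-1}\int_{\Sigma_{ij}}(\dot\zeta_{ij}\cdot\xi+\dot h_{ij})^2f .
\]
This is the usual formula for moving the faces of polyhedra when the density is continuous (cf.\ \cite{KMT}), and \eqref{eq:marg} extends it to $f$ by uniform approximation. At a minimizing $h$ the cells have measures $v_i>0$, so the Hessian in $h$ is positive definite. By the implicit function theorem, the minimizer $h(Z)$ is $C^1$ and $\varphi$ is $C^2$.

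Every line through a positive definite $G$ has the form $G(s)=Z(\mathrm{Id}+sS)Z^T$ with $S$ symmetric. It is realized by
\[
Z(s)=Z(\mathrm{Id}+sS)^{1/2}=Z\big(\mathrm{Id}+\tfrac s2S-\tfrac{s^2}8S^2+\dots\big).
\]
Using \eqref{eq:MLZ} and Lemma~\ref{lem:poly}, with the weights of $C(Z,h(Z))$, we find at $s=0$
\begin{align*}
4\frac{d^2\varphi}{ds^2}&=\min_a\sum_{i<j}\frac1{d_{ij}}\int_{\Sigma_{ij}}(\zeta_{ij}\cdot S\xi+a_{ij})^2f-\sum_{i<j}W_{ij}|S\zeta_{ij}|^2\\
&\le-\sum_{i<j}\frac{W_{ij}}{d_{ij}^2}\Big(\frac{d}{ds}d_{ij}^2\Big)^2 .
\end{align*}
So $\varphi$ is concave in $G$, and its Hessian at $G^\circ=Z^\circ(Z^\circ)^T$ is negative definite. By \eqref{eq:MLZ}, $\varphi(G^\circ)=\tr(LG^\circ)=T(C^\circ)$ and $\nabla\varphi(G^\circ)=L/2$. Therefore
\begin{equation}\label{eq:gap}
\tfrac12\tr\big(L(G+G^\circ)\big)-\varphi(G)\ge c\min\big\{|G-G^\circ|^2,|G-G^\circ|\big\}.
\end{equation}

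Now choose $Z=L^{-1}M(F)$, so that $T(F)=\tr(LG)=\sum_i\zeta_i\cdot\int_{F_i}\xi\,d\mu$. Let $h$ be a minimizer for $Z$. Then
\[
\frac{T(C^\circ)-T(F)}2=\Big[\tfrac12\tr\big(L(G+G^\circ)\big)-\varphi(G)\Big]+\sum_{i=0}^k\int_{F_i}(u-\ell_i)\,d\mu ,
\]
and both terms are nonnegative. Call the left side $\eta^2$. We may assume that $\eta$ is small, since otherwise the claim is trivial.

By \eqref{eq:gap}, $|G-G^\circ|\le C\eta$. Hence, for some $O\in O(N)$, we have $|\zeta_i-O\zeta_i^\circ|+|h_i-h_i^\circ|\le C\eta$ for all $i$. The slab estimate gives $\mu(C(Z,h)\triangle OC^\circ)\le C\eta$. It also shows that the set where $|\ell_i-\ell_j|<\eta$ for some $i\ne j$ has measure at most $C\eta$. Outside this set, $u-\ell_i\ge\eta$ on $F_i\setminus C_i(Z,h)$. Thus $\mu(F\triangle C(Z,h))\le C\eta$ as well. Local uniformity follows from the continuity of the second derivatives used above.
\end{proof}

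\section{Global minimizers}\label{sec:global}

In this section we prove Theorem~\ref{thm:main}. Let $\nu=c_1(1+|y|^2)^{-m-1}dy$ be normalized to be a probability measure on $\R^n$. Let $E=(E_0,\dots,E_k)$ be a partition of $\R^n$ into sets of positive measure and locally finite perimeter in $\R^n\setminus\{0\}$, with interface set $\Sigma$. For $b\in\R^n$ and $t>0$ define
\[
v_i(b,t)=c_1\int_{E_i}\frac{t^D\,dy}{(t^2+|y-b|^2)^{m+1}},\qquad
\Pi(b,t)=c_1\int_\Sigma\frac{t^{D-1}\,d\Hn(y)}{(t^2+|y-b|^2)^{m}} .
\]
We always assume that $\Pi(0,1)<\infty$. The values at $(b,t)$ equal the values at $(0,1)$ for the partition $(E-b)/t$. The vector $v=(v_1,\dots,v_k)$ lies in the open simplex, with $v_0=1-\sum_{i\ge1}v_i$.

The operator
\[
\Lop=t^2\Delta_{b,t}-(D-1)\,t\,\partial_t
\]
is invariant under translations in $b$ and under dilations. Direct differentiation shows that $t^s(t^2+|y-b|^2)^{p/2-s}$ is an eigenfunction of $\Lop$ with eigenvalue $s(s-D)$. Taking $s=D$ and $s=D-1$ gives
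\begin{equation}\label{eq:eigen}
\Lop v_i=0,\qquad \Lop\Pi=-(D-1)\Pi .
\end{equation}

To connect with Section~\ref{sec:moment}, write $\xi=(\xi',\xi_N)$ and lift $E$ to the unit ball by
\[
\widehat E_i=\{\xi\in B_1\colon \xi'/(1-\xi_N)\in E_i\}.
\]
Parametrize the ball by
\[
\xi=\frac{(2y,\ |y|^2+\sigma^2-1)}{1+|y|^2+\sigma^2},\qquad y\in\R^n,\ \sigma>0 .
\]
This is inverse stereographic projection onto a hemisphere, followed by orthogonal projection onto the ball. We have $\xi'/(1-\xi_N)=y$, and $\mu$ becomes a multiple of $\sigma^{p-1}(1+|y|^2+\sigma^2)^{-D}dy\,d\sigma$. Integration in $\sigma$ shows that
\[
v_i(b,t)=c\int_{E_i}\int_0^\infty\Big(\frac t{t^2+|y-b|^2+\sigma^2}\Big)^D\sigma^{p-1}\,d\sigma\,dy .
\]
Evaluating and differentiating at $(0,1)$, we get
\begin{equation}\label{eq:grad}
v_i(0,1)=\nu(E_i)=\mu(\widehat E_i),\qquad \nabla_{b,t}v(0,1)=D\,M(\widehat E).
\end{equation}
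The lift of $E^h$ is $C(Z^h,h)$, where $Z^h$ has rows $(z_i,-h_i)$. This matrix has rank $k$, and all weights $W_{ij}$ are positive. We denote the associated matrix $L$ by $L_h$.

On the closed simplex define the model profile
\[
I(v)=2m\sup\Big\{\sum_iz_i\cdot\int_{E_i}y\,d\nu\colon\ E\text{ a measurable partition with }\nu(E_i)=v_i\Big\}.
\]

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item[(i)] $|I(v)-I(v')|\le C|v-v'|^{1-1/D}$, and $I(v)\le C(1-v_j)^{1-1/D}$ for each $j=0,\dots,k$.
\item[(ii)] If two cells are complementary half-spaces and the others are empty, then $\Pi=I(v)$.
\item[(iii)] For $E^h$ we have $\Pi=I(v)$ at every $(b,t)$.
\item[(iv)] The map $h\mapsto v=(\nu(E_i^h))_i$ is a diffeomorphism onto the open simplex. There $I$ is smooth, and $\nabla^2I(v)=-\frac{2m}DL_h^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\nu(|y|>r)\le Cr^{-D}$, we have $\int_A|y|\,d\nu\le C\nu(A)^{1-1/D}$ for every set $A$. A partition with measures $v$ can be changed into one with measures $v'$ on a set of measure at most $C|v-v'|$. This gives the first bound in (i). The second follows because $I$ vanishes at the vertices of the simplex.

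If only the cells $i,j$ are present, the supremum is attained by a half-space with unit normal $z_i-z_j$. The divergence theorem and the rotation invariance of $\nu$ then give (ii).

Let $\Phi(h)=\int u_h\,d\nu$. It is smooth, and $\nabla\Phi(h)=(\nu(E^h_i))_i$. The partition $(E^h-b)/t$ is $E^{h'}$ with $h_i'=(h_i+z_i\cdot b)/t$. Hence $\nabla_{b,t}v(0,1)=\nabla^2\Phi(h)Z^h$ for $E^h$. By \eqref{eq:grad} and \eqref{eq:MLZ}, this also equals $DL_hZ^h$. As $Z^h$ has rank $k$, we conclude that $\nabla^2\Phi(h)=DL_h>0$.

For $v$ in the open simplex, $\Phi(h)-h\cdot v$ is coercive, so $\nabla\Phi$ is a diffeomorphism onto that simplex. Every partition with measures $v$ satisfies $\sum_iz_i\cdot\int_{E_i}y\,d\nu\le\Phi(h)-h\cdot v$, with equality for $E^h$ when $\nabla\Phi(h)=v$. Thus
\[
I(v)=2m\min_h\big(\Phi(h)-h\cdot v\big),
\]
which proves (iv). Finally, \eqref{eq:lap} gives for $E^h$
\[
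\Pi(0,1)=2m\int y\cdot\nabla u_h\,d\nu=2m\big(\Phi(h)-h\cdot v\big)=I(v).
\]
Since $(E^h-b)/t$ is again of the form $E^{h'}$, (iii) follows.
\end{proof}

For a general partition $E$ we now put
\[
\mathcal F(b,t)=I(v(b,t)),\qquad \delta=(\Lop+D-1)\mathcal F .
\]

\begin{proposition}\label{prop:sub}
We have $\delta\ge0$. Moreover, for each $(b,t)$ there is $Q\in O(n)$ such that
\[
\nu\big(t^{-1}(E-b)\,\triangle\,QE^h\big)\le C\sqrt{\delta(b,t)},
\]
where $h$ corresponds to $v(b,t)$ as in Lemma~\ref{lem:profile}{\rm(iv)}. The constant is uniform for $v(b,t)$ in compact subsets of the open simplex.
\end{proposition}

\begin{proof}
By invariance we may take $(b,t)=(0,1)$. Let $T$ be the functional of Proposition~\ref{prop:moment} for $C^\circ=\widehat{E^h}$. By \eqref{eq:eigen}, \eqref{eq:grad} and Lemma~\ref{lem:profile}(iv),
\[
\Lop\mathcal F(0,1)=-2mD\,T(\widehat E).
\]
For $E^h$ itself we have $\mathcal F=\Pi$, so the same formula and \eqref{eq:eigen} give $(D-1)I(v)=2mD\,T(C^\circ)$. Hence
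\[
\delta(0,1)=2mD\big(T(C^\circ)-T(\widehat E)\big).
\]
By Proposition~\ref{prop:moment}, $\delta(0,1)\ge0$, and $\mu(\widehat E\triangle OC^\circ)\le\eta:=C\sqrt{\delta(0,1)}$ for some $O\in O(N)$.

It remains to replace $O$ by a rotation of $\R^n$. We may assume that $\eta$ is small. The partition $OC^\circ$ is defined by $\ell_i(\xi)=\zeta_i\cdot\xi+h_i$, where $\zeta_i=O(z_i,-h_i)$. We claim that $|\ell_i(e_N)|\le C\eta$ for $i\geq1$.

There are a uniform $r>0$ and a point $\xi_0$ on the interface between the cells $0$ and $i$ of $OC^\circ$ such that $B_{2r}(\xi_0)$ lies in $B_{1-r}$ and meets no other cell. The homothety $H\xi=e_N+(1-r/2)(\xi-e_N)$ moves points of the ball by at most $r$, and $\xi$ and $H\xi$ lie in the same cell of $\widehat E$. On the other hand,
\[
\ell_i(H\xi)=(1-r/2)\,\ell_i(\xi)+(r/2)\,\ell_i(e_N).
\]
So $\ell_i(\xi)$ and $\ell_i(H\xi)$ have opposite signs on a subset of $B_r(\xi_0)$ of volume at least $c|\ell_i(e_N)|$. For each point of this subset, the partitions $\widehat E$ and $OC^\circ$ disagree at $\xi$ or at $H\xi$. As $f$ is bounded below on $B_{2r}(\xi_0)$, the claim follows.

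The claim says that $\zeta_i=(z_i',-h_i)+O(\eta)$ for some $z_i'\in\R^n$. Since $\zeta_i\cdot\zeta_j=z_i\cdot z_j+h_ih_j$, we get $z_i'\cdot z_j'=z_i\cdot z_j+O(\eta)$. Hence $z_i'=Qz_i+O(\eta)$ for some $Q\in O(n)$. By the slab estimate, $OC^\circ$ differs from the lift of $QE^h$ on a set of measure $O(\eta)$. Now use \eqref{eq:grad}.
\end{proof}

For the comparison of $\mathcal F$ with $\Pi$ it is convenient to note that
\begin{equation}\label{eq:conj}
(\Lop+D-1)(tw)=t^3\,\Dop w,\qquad \Dop:=\Delta_{b,t}+\frac{3-D}t\,\partial_t .
\end{equation}

\begin{proposition}\label{prop:comp}
We have $\mathcal F\le\Pi$ on $\R^n\times(0,\infty)$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to polyhedra.}
Fix $(b,t)$. Replace $E_i$ by $E_i\cap\{r<|y|<R\}$ for $i\ge1$. This increases $\Pi(b,t)$ by at most $C(r^{n-1}+R^{1-D})$, and $v(b,t)$ converges to its original value as $r\to0$ and $R\to\infty$. So we may assume that $E_1,\dots,E_k$ are bounded sets of finite perimeter.

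By \cite{BCG}, such a cluster is an $L^1$ limit of clusters of bounded polyhedra, in such a way that the integrals over the interfaces of every bounded continuous function converge. Since $I$ is continuous, we may assume that $E_1,\dots,E_k$ are polyhedra contained in some ball $B_{R_1}$.

\smallskip
\noindent\emph{Step 2: a convex function.}
The function $w=(\mathcal F-\Pi)_+/t$ satisfies $\Dop w\ge0$ in distributions, by \eqref{eq:eigen}, \eqref{eq:conj} and Proposition~\ref{prop:sub}. If $\rho=|(b,t)|\ge2R_1$, then $1-v_0\le Ct^D\rho^{-n-D}$. Lemma~\ref{lem:profile}(i) then gives
\begin{equation}\label{eq:decay}
w\le Ct^{D-2}\rho^{-\kappa},\qquad \kappa=n+D-1-n/D>n .
\end{equation}
Hence $\mathcal N(t)=\int w(b,t)\,db$ is finite and continuous, and $\mathcal N(t)\le Ct^{n/D-1}\to0$ as $t\to\infty$. Testing $\Dop w\ge0$ with cutoffs in $b$ gives $\mathcal N''+\frac{3-D}t\mathcal N'\ge0$. Thus $\mathcal N$ is a convex function of $t^{D-2}$. It suffices to show that $\mathcal N(t)\to0$ as $t\to0$, since then $\mathcal N\equiv0$.

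\smallskip
\noindent\emph{Step 3: the limit $t\to0$.}
By \eqref{eq:decay}, the region $|b|\ge2R_1$ contributes $O(t^{D-2})$. The ball of radius $\dist(b,\Sigma)$ about $b$ lies in one cell, so Lemma~\ref{lem:profile}(i) gives
\[
\mathcal F(b,t)\le C\min\big\{1,(t/\dist(b,\Sigma))^{D-1}\big\}.
\]
Triangulate $\Sigma$, and let $\Sigma'$ be the $(n-2)$-skeleton. The $r$-neighborhood of $\Sigma'$ has volume $O(r^2)$ for bounded $r$. So the points $b\in B_{2R_1}$ that have a nearest point of $\Sigma$ in $\Sigma'$ contribute $O\big(t+t^{D-2}(1+|\log t|)\big)$.

Every other point has the form $b=s+t\tau e$, where $s$ is interior to one of the $(n-1)$-simplices, $e$ is its unit normal, and $\dist(b,\Sigma)=t|\tau|$. In these variables $w\,db=(\mathcal F-\Pi)_+\,ds\,d\tau$. The integrand is bounded by $C\min\{1,|\tau|^{1-D}\}$, which is integrable because $D>2$.

For fixed $(s,\tau)$, the partitions $(E-b)/t$ coincide on larger and larger balls, as $t\to0$, with a partition into two half-spaces. So $\mathcal F$ converges to its value for that partition, and $\liminf\Pi$ is at least its value for that partition. The two values agree by Lemma~\ref{lem:profile}(ii). Dominated convergence completes the proof.
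\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Om$ have volumes $V$ and finite perimeter, and let $E$ be its inversion. By \eqref{eq:inv} and monotone convergence, as $t\to0$,
\[
t^{-D}v_i(0,t)\to c_1V_i\quad(i\ge1),\qquad t^{1-D}\,\Pi(0,t)\to c_1\Per(\Om).
\]
The same holds for $\Om^V$, whose corresponding quantities we mark with an asterisk. Then $v(0,t)-v^*(0,t)=o(t^D)$. By Lemma~\ref{lem:profile}(i) and (iii), $\mathcal F(0,t)=\Pi^*(0,t)+o(t^{D-1})$. Consequently
\begin{equation}\label{eq:limit}
\lim_{t\to0}t^{1-D}(\Pi-\mathcal F)(0,t)=c_1\big(\Per(\Om)-J(V)\big).
\end{equation}
Proposition~\ref{prop:comp} now gives $\Per(\Om)\ge J(V)$.

For the equality case we prove the stronger estimate
\begin{equation}\label{eq:hopf}
\int_{\mathcal K}\delta\,db\,dt\le C\big(\Per(\Om)-J(V)\big),\qquad \mathcal K=\{|b|\le1,\ 1\le t\le2\},
\end{equation}
with $C=C(n,p)$. The function $H=(\Pi-\mathcal F)/t$ is smooth and nonnegative, and $\Dop H=-\delta/t^3\le0$. Take a smooth bounded domain that contains $\mathcal K$ and has closure in $\{t>0\}$. Its Green function for $-\Dop$ is bounded below on $\mathcal K\times\mathcal K$. Hence $H\ge c\int_{\mathcal K}\delta$ on $\mathcal K$.

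On the cylinder $\{|b|<1,\ 0<t<1\}$ consider the barrier
\[
w=t^{D-2}e^{At^2}s^2,\qquad s=1-|b|^2 .
\]
A computation gives
\[
\Dop w\ge t^{D-2}e^{At^2}\big(2ADs^2-(4n+8)s+8\big),
\]
which is nonnegative for $A=A(n)$ large. The barrier vanishes on the bottom and on the side of the cylinder, and it is bounded on the top, which lies in $\mathcal K$. The maximum principle gives $H\ge c\,w\int_{\mathcal K}\delta$ in the cylinder. Setting $b=0$ and using \eqref{eq:limit} proves \eqref{eq:hopf}.

If $\Per(\Om)=J(V)$, then $\delta=0$ on $\mathcal K$ by continuity. Proposition~\ref{prop:sub} at $(0,1)$ gives $E=QE^h$ up to null sets. If $\max_{i\ge1}h_i\ge0$, then $0$ belongs to one of the convex cells $E^h_i$, $i\ge1$, and that cell has infinite weighted volume by \eqref{eq:inv}. So all $h_i$ are negative, and $\Om=Q\Om^V$ by Lemma~\ref{lem:bubble}.
\end{proof}

\begin{remark}
By stereographic projection, the inequality $\Pi(0,1)\ge I(v(0,1))$ is the multi-bubble inequality for $k\le n$ on $\mathbb S^n$, with density equal to the $p$-th power of the chordal distance from a fixed point.
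\end{remark}

\section{Stability}\label{sec:stab}

The estimate \eqref{eq:hopf} controls $\Om$ only in a measure that gives little weight to large $|x|$. The confinement of Section~\ref{sec:conf} supplies the missing information.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Suppose that the estimate fails. Since $\mathcal A$ is bounded, there is a sequence of clusters $\Om$ with volumes $V$ along which
\[
\eps:=\Per(\Om)-J(V)\to0,\qquad \mathcal A(\Om)^2/\eps\to\infty .
\]
We omit the sequence index and pass to subsequences freely. By Lemma~\ref{lem:compact} and Theorem~\ref{thm:main}, after a rotation $\Om\to\Om^V$ in $L^1(|x|^pdx)$. Let $E^{h^*}$ be the inversion of $\Om^V$, and put $\eta=\sqrt\eps$.

By \eqref{eq:hopf} there are points $(b,t)\in\mathcal K$ with $\delta(b,t)\le C\eps$. The vectors $v(b,t)$ stay in a compact subset of the open simplex, because $v$ converges uniformly on $\mathcal K$ to $v^*$. Proposition~\ref{prop:sub} therefore gives $Q\in O(n)$ and a bounded sequence $h'$ such that
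\[
\nu(E\triangle QE^{h'})\le C\eta .
\]
Any limit of $QE^{h'}$ equals $E^{h^*}$, so $h'\to h^*$ by Lemma~\ref{lem:bubble}. In particular, the inversions $\Om'$ of $QE^{h'}$ have their cells $\Om'_1,\dots,\Om'_k$ in a fixed ball $B_{R_0}$. We take $R_0$ large enough for Lemma~\ref{lem:conf}. On $\{|y|\ge1/(2R_0)\}$ the measure $\nu$ is comparable to $|y|^{-2m-2}dy$. Thus
\begin{equation}\label{eq:local}
\sum_{i=1}^k\vol{(\Om_i\triangle\Om_i')\cap B_{2R_0}}\le C\eta .
\end{equation}

Let $U=\Om_1\cup\dots\cup\Om_k$. By \eqref{eq:local} and the coarea formula, there is $r\in(R_0,2R_0)$ such that $\int_{U\cap\partial B_r}|x|^p\,d\Hn\le C\eta$. We may also require that intersecting the cells with $B_r$ creates exactly this much new interface. Let $\tau_i=\vol{\Om_i\setminus B_r}$, and note that $\tau\to0$. Apply Theorem~\ref{thm:main} to the cluster $(\Om_i\cap B_r)_i$, and Lemma~\ref{lem:conf} to $U$ outside $B_r$. This gives
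\[
J(V-\tau)+c|\tau|^{(n-1)/n}\le\Per(\Om)+C\eta=J(V)+\eps+C\eta .
\]
The concave function $J$ is Lipschitz near $V$, and $|\tau|=o(|\tau|^{(n-1)/n})$ when $\tau\neq0$. Hence $|\tau|\le C\eta$.

Together with \eqref{eq:local}, this shows that $\sum_i\vol{\Om_i\triangle\Om_i'}\le C\eta$. The volumes of $\Om'$ are therefore $V+O(\eta)$, and Lemma~\ref{lem:bubble} gives $h'=h^*+O(\eta)$. So $E^{h'}$ and $E^{h^*}$ differ only inside finitely many slabs of width $O(\eta)$, and they agree on a fixed neighborhood of $y=0$. By \eqref{eq:inv}, $\sum_i\vol{\Om_i'\triangle Q\Om_i^V}\le C\eta$. We conclude that $\mathcal A(\Om)\le C\sqrt\eps$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:riesz}]
Lemma~\ref{lem:compact} holds for every $k$, and $\mathcal V$ is lower semicontinuous by Fatou's lemma. So a minimizer $\Om$ exists.

Let $k\le n$, and let $\Om^*$ be a rotation of $\Om^V$ that attains $\mathcal A(\Om)$. The cells of $\Om^*$ are bounded, so their weighted Riesz potentials are bounded. Since the kernel and the coefficients $\Gamma_{ij}$ are nonnegative,
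\[
\mathcal V(\Om^*)-\mathcal V(\Om)\le\mathcal V(\Om^*)-\mathcal V\big((\Om_i^*\cap\Om_i)_i\big)\le C\mathcal A(\Om).
\]
Theorem~\ref{thm:stab} and the minimality of $\Om$ now give
\[
\mathcal A(\Om)^2\le C\big(\Per(\Om)-\Per(\Om^*)\big)\le C\gamma\big(\mathcal V(\Om^*)-\mathcal V(\Om)\big)\le C\gamma\,\mathcal A(\Om).\qedhere
\]
\end{proof}

\end{document}
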